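\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\def\n{\nabla}
\def\la{\lambda}
\def\La{\Lambda}
\def\ka{\kappa}
\def\ep{\varepsilon}
\def\A{\mathscr{A}}
\def\B{\mathscr{B}}
\def\C{\mathscr{C}}
\def\D{\mathscr{D}}
\def\F{\mathscr{F}}
\def\G{\mathscr{G}}
\def\Q{\mathscr{Q}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}
\title[Chern's second gap]{Chern's second gap under a lower sectional curvature bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a closed minimal hypersurface in $S^{n+1}$ whose second fundamental form has constant squared length $S>n$. We show that $S>2n$ if the sectional curvature of $M$ is at least $-\ep n$, where $\ep>0$ is an absolute constant. Under a one-sided bound on the principal curvatures we also obtain the third gap $(2n,3n)$ asymptotically. Both results come from a Bochner formula weighted by the principal curvatures.
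\end{abstract}
\maketitle

\section{Introduction}

Let $M$ be a closed connected minimal hypersurface immersed in the unit sphere $S^{n+1}$, $n\ge3$. Denote its second fundamental form by $h$ and its principal curvatures by $\la_i$, and put $f_a=\sum_i\la_i^a$ and $S=f_2$. By Simons \cite{si}, Chern--do Carmo--Kobayashi \cite{cdk} and Lawson \cite{l}, only the equator and the Clifford hypersurfaces have $S\le n$. Chern's problem asks for the later gaps when $S$ is constant. The known examples are isoparametric, with $S\in\{0,n,2n,3n,5n\}$. The \emph{second gap conjecture} states that a constant $S>n$ is at least $2n$.

Peng--Terng \cite{pt1} found a gap above $n$ and proved the conjecture for $n=3$. For $n\ge4$ the lower bound became $\frac43n$ in Yang--Cheng \cite{yc}, $\frac{10}7n$ in Suh--Yang \cite{sy}, $\frac32n$ in Cheng--Li--Wei--Yin \cite{clwy} and $\frac85n$ in Li--Xu--Xu--Zhao \cite{lxxz}. For nonconstant $S$, a gap was obtained by Peng--Terng \cite{pt2} when $n\le5$ and by Ding--Xin \cite{dx} for all $n$. The conjectured value has been reached under the additional equation $f_3=\text{const}$; see Guan \cite{g} and the work of Ge--Tan--Yan--Zhang discussed there.

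We reach it under an inequality instead of an additional equation.

\begin{thm}\label{th1}
There is an absolute constant $\ep>0$ with the following property. If a closed minimal hypersurface in $S^{n+1}$ has constant $S>n$ and sectional curvature at least $-\ep n$, then $S>2n$.
\end{thm}

The hypothesis allows a principal curvature as large as $\sqrt S$. All minimal isoparametric hypersurfaces have sectional curvature at least $-C\sqrt n$, so they satisfy it when $n$ is large.

We do not prove the unrestricted conjecture. When $S\le 2n$ the sectional curvature always exceeds $-n$, so the conjecture would be the case $\ep=1$, with the conclusion $S\ge2n$. Our $\ep$ is small, and the hypothesis forces $n\ge1/(3\ep)$. What remains open is the case where, at some point, principal curvatures of both signs have size comparable to $\sqrt n$.

The method also reaches the next gap.

\begin{thm}\label{th2}
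For each $\delta>0$ there is $\ep(\delta)>0$ with the following property. If a closed two-sided minimal hypersurface in $S^{n+1}$ has constant $S$, and $\la_i\ge-\ep(\delta)\sqrt n$ for all $i$ and one choice of normal, then
$$S\notin[(2+\delta)n,(3-\delta)n].$$
\end{thm}

The number $3$ cannot be increased. The minimal isoparametric hypersurfaces with multiplicities $(1,m,1,m)$ have $S=3n$ and $\la_i\ge-1-\sqrt2$.

The new ingredient is the following formula, valid in all dimensions.

\begin{thm}\label{th3}
On a closed two-sided minimal hypersurface in $S^{n+1}$ with constant $S$,
$$\int_M\Big(\sum(3\la_i-\la_l)h_{ijkl}^2+6\sum\la_i\la_j\la_kh_{ijk}^2\Big)
=\frac{(S-n)(S-3n-6)}2\int_Mf_3 .$$
\end{thm}

Despite the minus sign, the integrand on the left is almost nonnegative when the negative principal curvatures are small. For $n<S<3n$ the right side then has the opposite sign. This controls the set where some $|\la_i|$ is comparable to $\sqrt n$. On the rest of $M$ we adapt ideas of Guan \cite{g} to nonconstant $f_3$: the use of $\A+2\B$, the estimate of a cubic polynomial in $h$, and the projection of $\n^2h$ onto products with $h$. Projections of this kind go back to \cite{yc}.

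\section{Preliminaries}

We work in a sphere of curvature $\ka$, so that we may rescale later. Passing to a double cover, we assume that $M$ is two-sided. Throughout, $S$ is constant and
$$\nu=n\ka,\qquad t=S-\nu .$$
Pointwise formulas are written in a frame with $h_{ij}=\la_i\delta_{ij}$. The sectional curvatures of the coordinate planes are $K_{ij}=\ka+\la_i\la_j$, and $\Ric=(\nu-\ka)g-h^2$. The tensor $h_{ijk}$ is symmetric. The component $h_{ijkl}$ is symmetric in all indices unless they form two distinct pairs. For $x_{ij}=h_{iijj}$ the Ricci identity reads
\begin{equation}\label{ric}
x_{ij}-x_{ji}=(\la_i-\la_j)K_{ij}.
\end{equation}
Simons' formulas \cite{si} are
\begin{equation}\label{sim}
\Delta h=-th,\qquad |\n h|^2=St=-\tfrac12\sum(\la_i-\la_j)^2K_{ij}.
\end{equation}
Put $T_{kl}=\sum h_{ijk}h_{ijl}$ and $(Lh)_{ij}=\sum h_{kl}h_{ijkl}$. Differentiating $S$ twice and using \eqref{ric}, we get
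\begin{equation}\label{L}
\sum_{i,j}h_{ij}h_{ijkl}=-T_{kl},\qquad Lh=Sh^2-f_3h-\ka Sg-T.
\end{equation}

For a function $P$ of $(\la_i,\la_j,\la_k)$ write $[P]=\sum_{i,j,k}P\,h_{ijk}^2$. Set $\sigma=\la_i+\la_j+\la_k$, $\tau=\la_i\la_j\la_k$, and
$$\A=[\la_i^2],\quad\B=[\la_i\la_j],\quad\C=[\la_i],\quad\G=\A+2\B=\tfrac13[\sigma^2].$$
We also use the invariant of \cite{dx},
$$\F=\sum(\la_i-\la_j)^2K_{ij}^2=2(Sf_4-f_3^2-2\ka S^2+\nu\ka S).$$

To compute $\Delta h_{ijk}$ we commute derivatives twice. Since $\sum_ih_{iik}=\sum_i\la_ih_{iik}=0$, the difference $\Delta h_{ijk}-\n_k\Delta h_{ij}$ equals $h_{ijk}$ times
$$\big(\nu+\ka+\la_k\la_i+\la_k\la_j-\la_k^2\big)+\big(2\ka+\la_k\la_i+\la_k\la_j-(\la_i-\la_j)^2\big).$$
Thus, with $w=\la_i^2+\la_j^2+\la_k^2-2(\la_i\la_j+\la_j\la_k+\la_k\la_i)$,
\begin{equation}\label{lap}
\Delta h_{ijk}=(2\nu+3\ka-S-w)h_{ijk}.
\end{equation}
Let $u$ be the full symmetrization of $\n^2h$. Since $|\n h|$ is constant, \eqref{lap} and \eqref{ric} give the Peng--Terng formula \cite{pt1}
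\begin{equation}\label{pt}
|u|^2+\tfrac34\F=|\n^2h|^2=3(\A-2\B)-(2\nu+3\ka-S)St.
\end{equation}

Finally, define vector fields by
$$(v_a)_k=\sum_i\la_i^ah_{iik}=\frac{\n_kf_{a+1}}{a+1},\qquad z_k=\sum_{i,j}T_{ij}h_{ijk},$$
and let $D_a=\sum_{r=0}^{a-1}\la_i^r\la_j^{a-1-r}$. The product rule gives
\begin{equation}\label{div}
\dv(h^bv_a)=\sum\la_i^a\la_j^bx_{ij}+[\la_k^bD_a]+\langle\dv h^b,v_a\rangle .
\end{equation}
Here $\dv h^b=0$ for $b\le2$, and $\dv h^3=v_2$. In particular
\begin{equation}\label{v2}
\dv v_2=2\C-tf_3 .
\end{equation}

\section{New estimates}

Define
$$\Q=\tfrac12\sum(3\la_i-\la_l)h_{ijkl}^2,\qquad \gamma=\tfrac14(S-3\nu-6\ka).$$

\begin{lem}\label{l1}
We have $(\min_i\la_i)|\n^2h|^2\le\Q\le(\max_i\la_i)|\n^2h|^2$, and
$$\Q+3[\tau]=\gamma tf_3+\dv X,$$
where $X=\frac12\n\C-z+hv_3-2h^2v_2+(\gamma+\ka)v_2$.
\end{lem}

\begin{proof}
The fully symmetric components cancel in $\sum(\la_i-\la_l)h_{ijkl}^2$, so
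$$\Q=\sum\la_ih_{ijkl}^2+\sum(\la_i-\la_j)x_{ij}^2 .$$
For $i\ne j$, the square $x_{ij}^2$ occurs three times in $|\n^2h|^2$. Its total coefficient in the first sum is $2\la_i+\la_j$, so its coefficient in $\Q$ is $3\la_i$. This proves the two inequalities.

Apply $\Delta$ to $\C=\langle h,T\rangle$. By \eqref{lap} and the relation $\langle\n h,\n T\rangle=\dv z+t\C$,
$$\Delta\C=t\C+2\dv z+2\sum\la_ih_{ijkl}^2+2(2\nu+3\ka-S)\C-2[\la_iw].$$
Expanding $[\la_iw]$, we obtain
\begin{equation}\label{a1}
\sum\la_ih_{ijkl}^2=\dv(\tfrac12\n\C-z)+2\gamma\C+[\la_i^3-2\la_i^2\la_j-2\tau].
\end{equation}

Next, \eqref{ric} gives
$$\sum(\la_i-\la_j)x_{ij}^2=\sum(\la_i-\la_j)^2(\ka+\la_i\la_j)x_{ij}.$$
We have $\sum_jx_{ij}=-t\la_i$, $\sum_ix_{ij}=0$ and $\sum_i\la_ix_{ij}=-T_{jj}$. Hence the terms containing $\ka$ add up to $\ka(2\C-tf_3)$, and $\sum\la_i\la_j^3x_{ij}=-[\la_i^3]$. By \eqref{div},
\begin{align*}
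\sum\la_i^3\la_jx_{ij}&=\dv(hv_3)-[2\la_i^2\la_j+\tau],\\
\sum\la_i^2\la_j^2x_{ij}&=\dv(h^2v_2)-2[\la_i^2\la_j].
\end{align*}
Therefore
\begin{equation}\label{a2}
\sum(\la_i-\la_j)x_{ij}^2=\dv(hv_3-2h^2v_2+\ka v_2)-[\la_i^3-2\la_i^2\la_j+\tau].
\end{equation}
Add \eqref{a1} and \eqref{a2}, and eliminate $\C$ by \eqref{v2}.
\end{proof}

In the rest of this section the original hypersurface satisfies $\frac43n\le S\le2n$, and we rescale so that
\begin{equation}\label{norm}
S=2,\qquad 1\le\nu\le\tfrac32,\qquad \tfrac12\le t=2-\nu\le1,\qquad|\n h|^2=2t.
\end{equation}
The letter $C$ denotes absolute constants. Note that
$$|\la_i|\le f_4^{1/4},\qquad f_3^2\le2f_4,\qquad 2\ka\le 4/n\le f_4\le4 .$$

\begin{lem}\label{l2}
Under \eqref{norm} we have $\A-2\B\ge\frac14\F$ and
$$|T|\le Cf_4^{1/2},\qquad|v_a|\le Cf_4^{(a+1)/4}\ \ (2\le a\le5),\qquad|X|\le Cf_4^{3/4}.$$
\end{lem}

\begin{proof}
Since $2\nu+3\ka\ge2$, \eqref{pt} gives the first claim. It also gives
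$$|\n^2h|^2\le9\A\le9|T|f_4^{1/2}.$$
By \eqref{L}, $|T|^2\le2|\n^2h|^2$. Hence $|T|\le18f_4^{1/2}$, and $\A+|\n^2h|^2\le Cf_4$.

The map $P\mapsto(\sum P_{ij}h_{ijk})_k$ on symmetric matrices has norm at most $|T|^{1/2}$. Taking $P=h^a$ and $P=T$ bounds $v_a$ and $z$. Finally $\n_l\C=z_l+2\sum\la_ih_{ijk}h_{ijkl}$, so $|\n\C|\le|z|+2\A^{1/2}|\n^2h|$.
\end{proof}

The next lemma is the only place where the sectional curvature bound enters the estimates.

\begin{lem}\label{l3}
There is an absolute constant $C_1$ with the following property. Given $0<\eta<1$ and $0<\La\le(\eta/30)^4$, there is $\ep_0>0$ such that, if \eqref{norm} holds, $\ka\le\ep_0$, and $\la_i\la_j\ge-\ep_0$ everywhere for all $i,j$, then
\begin{gather}
\G+f_3^2\ge\La/2\quad\text{on }\{f_4\ge\La\},\label{co}\\
\Vol\{f_4\ge2\La\}\le C_1\eta\Vol\{\La<f_4<2\La\}.\label{out}
\end{gather}
\end{lem}

\begin{proof}
We work on $\{f_4\ge\La\}$. Here $o(1)$ denotes a quantity tending to zero uniformly as $\ep_0\to0$, with $\eta$ and $\La$ fixed.

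Some principal curvature has square at least $\La/2$. If $\varsigma$ is its sign, then $\varsigma\la_i\ge-o(1)$ for all $i$. Consequently
$$\varsigma f_3\ge\sum|\la_i|^3-o(1)\ge f_4^{3/4}-o(1).$$
So $\varsigma$ is the sign of $f_3$, and it is locally constant. Also $\varsigma\Q\ge-o(1)$, $\varsigma[\tau]\ge-o(1)$ and $-\gamma t\ge\frac18$. For small $\ep_0$, Lemma \ref{l1} yields
\begin{equation}\label{b1}
\dv(\varsigma X)\ge\tfrac19|f_3|.
\end{equation}

Since $\la_i\la_j\ge-\ep_0$, we have $\B\ge\sum\la_i^2h_{iik}^2-o(1)$. Thus $\B\ge-o(1)$, and $|v_3|^2\le f_4(\B+o(1))$ by the Cauchy--Schwarz inequality. By Lemma \ref{l2},
$$\A-2\B\ge f_4-\tfrac12f_3^2-o(1).$$
As $\G=(\A-2\B)+4\B$, this proves \eqref{co}. Moreover, \eqref{div} gives $\dv v_3=2(\A-2\B)+5\B-tf_4$. Therefore
\begin{equation}\label{b2}
\dv\frac{v_3}{f_4}=\frac{\dv v_3}{f_4}-\frac{4|v_3|^2}{f_4^2}\ge1-\frac{f_3^2}{f_4}-o(1).
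\end{equation}
Our choice of $\La$ ensures that
\begin{equation}\label{b3}
f_3^2/f_4\le(2/\La)^{1/2}|f_3|\le\tfrac1{18}\eta\La^{-3/4}|f_3|.
\end{equation}

Let $R\ge2$. Choose smooth monotone functions $\phi,\psi$ of $f_4$ as follows. The function $\phi$ rises from $0$ to $1$ on $[\La,2\La]$, with $\phi'\le2/\La$. The function $\psi$ falls from $1$ to $0$ on $[R\La,2R\La]$, with $|\psi'|\le2/(R\La)$. Consider the smooth vector field
$$W=\phi\Big(\psi\frac{v_3}{f_4}+\eta\La^{-3/4}\varsigma X\Big)$$
on $M$.

We estimate the terms of $\dv W$ that contain derivatives of the cutoffs, using $\n f_4=4v_3$ and Lemma \ref{l2}. The term pairing $\n\phi$ with $v_3$ is nonnegative. The term pairing $\n\phi$ with $X$ is at least $-C\eta$, and it vanishes outside $E=\{\La<f_4<2\La\}$. The term with $\n\psi$ is at least $-C$, and it vanishes where $f_4<R\La$. With \eqref{b1}--\eqref{b3} we obtain
$$\dv W\ge\phi\Big(\psi(1-o(1))+\frac{\eta|f_3|}{18\La^{3/4}}\Big)-C\mathbf 1_{\{f_4\ge R\La\}}-C\eta\mathbf 1_E .$$
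Fix $R$ so large that $\eta R^{3/4}/20\ge C+1$, and then take $\ep_0$ small. This gives $\dv W\ge\frac12\phi-C\eta\mathbf 1_E$. Integration over $M$ proves \eqref{out}.
\end{proof}

We turn to the set where $f_4$ is small. Put $Z=h^3-3\ka h$, which vanishes on Cartan's minimal hypersurfaces with three principal curvatures.

\begin{lem}\label{l4}
There are absolute constants $\La_0,C_2>0$ such that, under \eqref{norm} and for $0<\La\le\La_0$,
$$\int_{\{f_4\le2\La\}}\big(\G+f_3^2+|Z|^2+1-t\big)\le C_2\La\Vol\{f_4\ge2\La\}.$$
\end{lem}

\begin{proof}
Let $\chi$ be a smooth function of $f_4$ falling from $1$ to $0$ on $[2\La,3\La]$, with $|\chi'|\le2/\La$. Put $\rho=(3\La)^{1/4}\le1$. On the support of $\chi$ we have
$$|\la_i|\le\rho,\qquad|T|\le C\rho^2,\qquad\ka\le\rho^4,\qquad|\n\chi|\le C.$$
Set $q=\frac12(\la_i^2+\la_j^2+\la_k^2)$, $\Omega=[(q-3\ka)^2]$, and
$$\D=\int_M\chi\big(\G+f_3^2+|Z|^2+\Omega+|v_2|^2+1-t\big).$$
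Write $P\lesssim P'$ if
$$\int_M\chi(P-P')\le C\big(\rho\D+\La\Vol\{f_4\ge2\La\}\big),$$
and $P\simeq P'$ if this holds in both directions. We shall show that each of the six terms of $\D$ is $\lesssim0$. For small $\La$ the term $C\rho\D$ can then be absorbed, and the lemma follows.

Two rules will be used repeatedly. First, $t$ and $\nu$ may be replaced by $1$ whenever they multiply a quantity of size $O(f_4)$. Second, $\dv W\simeq0$ whenever $|W|\le Cf_4$.

From \eqref{div}, \eqref{ric} and \eqref{L} we obtain
\begin{align}
\dv v_3&=2\A+\B-tf_4,\label{c1}\\
\dv(hv_2)&=2f_4-f_3^2-4\ka-(\A-2\B),\label{c2}\\
\dv(f_3v_2)&=3|v_2|^2+2\C f_3-tf_3^2,\label{c3}\\
\dv v_5&=[p_1]-tf_6,\label{c4}\\
\dv(hv_4)&=2f_6-f_3f_5-2\ka f_4-[p_2],\label{c5}\\
\dv(h^2v_3-h^3v_2)&=\ka(2f_4-f_3^2)+f_3f_5-f_4^2+[p_3]-|v_2|^2,\label{c6}
\end{align}
where
$$p_1=D_5,\qquad p_2=\la_k^4-\la_kD_4,\qquad p_3=\la_k^2D_3-\la_k^3D_2 .$$
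By Lemma \ref{l2}, all six left sides are $\simeq0$. Solving \eqref{c1} and \eqref{c2}, we find
\begin{equation}\label{c7}
f_4-6\ka\simeq\tfrac12(3f_3^2-5\G),\qquad\A-4\ka\simeq f_3^2-2\G .
\end{equation}
Since $\ka\le\rho^4$, it follows that $\ka f_4\simeq6\ka^2$ and $\ka\A\simeq4\ka^2$. Hence
\begin{equation}\label{c8}
\begin{aligned}
{}[q^2]&=\Omega+9\ka\A-18t\ka^2\simeq\Omega+18\ka^2,\\
f_6&=|Z|^2+6\ka f_4-18\ka^2\simeq|Z|^2+18\ka^2 .
\end{aligned}
\end{equation}

\emph{Step 1: the terms $|Z|^2$, $\Omega$ and $|v_2|^2$.}
A symmetric quartic form in three variables is a linear combination of $q^2$, $\sigma^4$, $\sigma^2q$ and $\sigma\tau$. Clearly $[\sigma^4]+[\sigma^2q]\le C\rho^2\G$. Let $Z_i=\la_i^3-3\ka\la_i$. Then
$$\tau=Z_i-(q-3\ka)\la_i-\sigma\la_i^2+\tfrac12\sigma^2\la_i,\qquad [Z_i^2]\le|T||Z|^2\le C\rho^2|Z|^2.$$
By the Cauchy--Schwarz inequality,
$$[\,|\sigma\tau|\,]\le C\rho(\G+|Z|^2+\Omega).$$
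So only the coefficient of $q^2$ in the symmetrization of each $p_r$ matters. Evaluating at $(1,-1,0)$ gives
$$[p_1]\simeq[q^2],\qquad[p_2]\simeq[p_3]\simeq\tfrac43[q^2].$$
Also $f_3f_5=f_3\langle Z,h^2\rangle+3\ka f_3^2\simeq0$, because $|h^2|\le\rho^2$.

With \eqref{c8}, the identities \eqref{c4}, \eqref{c5} and \eqref{c6} become, respectively,
$$\Omega\simeq|Z|^2,\qquad2|Z|^2\simeq\tfrac43\Omega,\qquad|v_2|^2+(f_4-6\ka)^2\simeq\tfrac43\Omega .$$
Therefore $|Z|^2\simeq\Omega\simeq|v_2|^2\simeq0$.

Now \eqref{c3} gives $\C f_3\simeq\frac12f_3^2$. Since $9\C^2=[\sigma]^2\le6t\,\G\le6\G$, we conclude that
\begin{equation}\label{c9}
\G\ge\tfrac32\C^2\ge\tfrac32\big(\C f_3-\tfrac14f_3^2\big)\simeq\tfrac38f_3^2 .
\end{equation}

\emph{Step 2: the terms $\G$, $f_3^2$ and $1-t$.}
Put $\beta=\frac58f_3$ and $Y=h^2-\beta h-3\ka g$. Let $U$ be three times the full symmetrization of $Y\otimes h$. By \eqref{L},
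$$\sum_{i,j}h_{ij}u_{ijkl}=\tfrac12(Lh-T)_{kl}=\big(h^2-\tfrac12f_3h-\ka g-T\big)_{kl}.$$
It follows that
\begin{align*}
\langle u,U\rangle&=3\big(f_4-\tfrac12f_3^2+(3t-2)\ka-\A+\beta\C\big),\\
|U|^2&=3|Y|^2+\tfrac32\langle Y,h\rangle^2+6|hY|^2 .
\end{align*}
Here
$$|Y|^2\simeq f_4-3\ka-2\beta f_3+2\beta^2,\qquad\langle Y,h\rangle=f_3-2\beta,$$
and $|hY|^2=|Z-\beta h^2|^2\simeq0$ by Step 1. Using $\C f_3\simeq\frac12f_3^2$, we obtain
$$|u|^2\ge2\langle u,U\rangle-|U|^2\simeq3f_4+15\ka-6\A+\tfrac3{16}f_3^2 .$$
On the other hand, \eqref{pt} and \eqref{c2} give
$$|u|^2\simeq3f_4-9\ka-\tfrac32f_3^2-4t(1-t).$$
Subtract, and eliminate $\A$ by \eqref{c7}:
$$4t(1-t)+12\G-\tfrac{69}{16}f_3^2\lesssim0 .$$
By \eqref{c9}, $\frac{69}{16}f_3^2\lesssim\frac{23}2\G$. Hence $4t(1-t)+\frac12\G\lesssim0$. Since $t\ge\frac12$, both $1-t$ and $\G$ are $\lesssim0$, and so is $f_3^2$ by \eqref{c9}.
\end{proof}

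\section{Proof of Theorems}

Theorem \ref{th3} follows by integrating the identity of Lemma \ref{l1} with $\ka=1$.

For the other two theorems we note a consequence of \eqref{sim}. In the unit sphere, a lower bound $-\ep n$ for the sectional curvature gives $S(S-n)\le\ep n^2S$. Thus
\begin{equation}\label{big}
S\ge\tfrac43n\quad\Longrightarrow\quad n\ge\frac1{3\ep}.
\end{equation}

\subsection{Proof of Theorem \ref{th1}}

Choose $0<\eta<1$ with $2C_1C_2\eta<1$, and put $\La=\min\{\La_0,(\eta/30)^4\}$. Take $\ep_0$ from Lemma \ref{l3}, and set $\ep=\min\{\ep_0/6,1/100\}$.

Suppose that $n<S\le2n$. A constant $S>n$ satisfies $S\ge\frac43n$, by \cite{pt1} for $n=3$ and by \cite{yc} for $n\ge4$. So \eqref{big} applies, and we may rescale to \eqref{norm}. After rescaling,
$$\ka=\nu/n\le\tfrac92\ep,\qquad\la_i\la_j\ge-\ka-\ep\nu\ge-6\ep .$$
Hence Lemma \ref{l3} applies. Let $E=\{\La<f_4<2\La\}$. Combining \eqref{co}, Lemma \ref{l4} and \eqref{out}, we get
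$$\tfrac12\La\Vol E\le C_2\La\Vol\{f_4\ge2\La\}\le C_1C_2\eta\La\Vol E .$$
Therefore $\Vol E=0$, and then $\Vol\{f_4\ge2\La\}=0$. Lemma \ref{l4} now shows that $t=1$ and $Z\equiv0$.

In the unit sphere this says that $S=2n$ and $h^3=3h$. By minimality, the principal curvatures are $\sqrt3$, $0$ and $-\sqrt3$, each of multiplicity $n/3$. Cartan \cite{ca} proved that a hypersurface of $S^{n+1}$ with exactly three distinct constant principal curvatures has $n\in\{3,6,12,24\}$. This contradicts $n\ge1/(3\ep)>24$. \qed

\subsection{Proof of Theorem \ref{th2}}

Suppose that the theorem fails for some $\delta$. Then there is a sequence of hypersurfaces with $(2+\delta)n\le S\le(3-\delta)n$ and $\la_i\ge-o(\sqrt n)$. Their sectional curvatures are at least $-o(n)$, so $n\to\infty$ by \eqref{big}.

Rescale so that $S=2$. Then $\ka\to0$ and $\la_i\ge-o(1)$, while
$$\mu:=2-2\nu\qquad\text{and}\qquad\nu-\mu=3\nu-2$$
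are bounded below by positive constants. By \eqref{sim} and \eqref{pt}, $|\n h|$ and $|\n^2h|$ are uniformly bounded. All integrals below are taken with respect to the normalized volume.

\emph{Step 1: the principal curvatures and $T$ are small on average.}
In Lemma \ref{l1} the left side is at least $-o(1)$, and $\gamma t$ is bounded above by a negative constant. Hence $\int f_3\le o(1)$. Since $\sum|\la_i|^3\le f_3+o(1)$, the bounded function $r=\max_i|\la_i|$ tends to zero in $L^1$.

By \eqref{L}, $|Lh+T|\le C(r+\sqrt\ka)$. Therefore
$$\dv(hz)=\langle T,Lh\rangle+\sum\la_kh_{ijk}\n_kT_{ij}=-|T|^2+O(r+\sqrt\ka).$$
Integrating, we find $\int|T|^2\to0$, and so $\int|Lh|^2\to0$.

\emph{Step 2: a Bochner formula for $c=\n h$.}
By \eqref{lap}, $\Delta c=-\mu c+O(r^2+\ka)$. Since $|c|^2=2t$,
\begin{equation}\label{d1}
\int|\n c|^2=2t\mu+o(1),\qquad\int|\Delta c|^2=2t\mu^2+o(1).
\end{equation}
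Let $R_{lm}=\n_l\n_m-\n_m\n_l$, acting on symmetric $3$-tensors. Integrating by parts twice, we have
$$\int\sum\langle\n_l\n_mc,\n_m\n_lc\rangle=\int\Big(|\Delta c|^2-\Ric(\n c,\n c)-\sum\langle R_{lm}\n_lc,\n_mc\rangle\Big).$$

The integrand on the left is at least $-\frac14\sum|R_{lm}c|^2$. The operator $R_{lm}$ is $K_{lm}$ times an infinitesimal rotation of the $(l,m)$-plane, so
$$\sum|R_{lm}c|^2\le C\sum K_{lm}^2T_{ll}\le C(n\ka^2+r^2).$$
Up to sign, the last term on the right equals
$$3\sum K_{lm}\big(h_{jkll}h_{jkmm}-h_{mjkl}h_{ljkm}\big).$$
Its absolute value is at most
$$3\big(\ka|\Delta h|^2+|Lh|^2+(\ka+r^2)|\n^2h|^2\big).$$
By Step 1, both error terms have integral $o(1)$. Since $\Ric\ge\nu-\ka-r^2$, we conclude that
$$\nu\int|\n c|^2\le\int|\Delta c|^2+o(1).$$
By \eqref{d1} this means $2t\mu(\nu-\mu)\le o(1)$, which is a contradiction. \qed

\end{document}
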